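\documentclass{amsproc}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\frat}{\mathrm{Frat}}
\newcommand{\fit}{\mathrm{Fit}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\title[Rank of a verbal subgroup for an arbitrary word]
{On the rank of a verbal subgroup for an arbitrary word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the group-words $w$ for which the rank of the verbal subgroup $w(G)$ of a finite group $G$ is bounded in terms of $w$ and the ranks of the metanilpotent subgroups generated by $w$-values. A nontrivial word fails to have this property exactly when its trace on $SL_2$ has the form $f^6-6f^4+9f^2-2$, as the trace of a sixth power does. For soluble groups there are no exceptions, and the bound does not depend on $w$. For Engel words we prove a focal subgroup theorem, which gives the sharp bound $r+1$ in any finite group whose nilpotent subgroups generated by $w$-values have rank at most $r$. We also disprove a conjecture on the exponent of a verbal subgroup.
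\end{abstract}

\maketitle

\section{Introduction}

The rank of a finite group is the least integer $r$ such that each of its subgroups has $r$ generators. This invariant is of a local nature: by a theorem of Guralnick \cite{Gur} and Lucchini \cite{Luc}, a finite group whose Sylow subgroups have rank at most $r$ has rank at most $r+1$.

Given a group-word $w$, write $G_w$ for the set of its values in a group $G$, and $w(G)$ for the subgroup they generate. Detomi, Morigi and Shumyatsky \cite{DMS} asked whether the rank of $w(G)$ can be read off locally from $G_w$.
\medskip

{\sc Question.} {\it Suppose that in a finite group $G$ the nilpotent subgroups generated by $w$-values have rank at most $r$. Does the rank of $w(G)$ admit a bound depending only on $r$ and $w$?}
\medskip

They observed that the answer is negative for $x^n$, $n\ge2$, and proved two theorems for multilinear commutator words. The first gives the bound $r+1$ when $G$ is soluble or simple. The second gives an $(r,w)$-bound for every finite $G$, provided that the hypothesis is imposed on the metanilpotent subgroups generated by $w$-values. They left open which other words admit such theorems, and singled out the Engel words. Related rank conditions, on Engel sinks and on commutators, are studied in \cite{KS18,AGKS}.

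In this paper we find all the words for which the second theorem holds. For $w=w(x_1,\dots,x_n)$, let $\tau_w$ be the polynomial function $(g_1,\dots,g_n)\mapsto\tr w(g_1,\dots,g_n)$ on $SL_2^n$. We call a nontrivial word $w$ \emph{exceptional} if
\[
\tau_w=f^6-6f^4+9f^2-2\qquad\text{for some } f\in\Q[SL_2^n].
\]
A sixth power $w=u^6$ is exceptional, with $f=\tau_u$.

\begin{thm}\label{thm:main}
Let $w$ be a nontrivial group-word.
\begin{enumerate}
\item[(a)] Suppose that $w$ is not exceptional. If $G$ is a finite group whose metanilpotent subgroups generated by $w$-values have rank at most $r$, then the rank of $w(G)$ is bounded in terms of $r$ and $w$.
\item[(b)] Suppose that $w$ is exceptional. Then there are finite groups $G=w(G)$ of arbitrarily large rank in which all soluble subgroups generated by $w$-values have rank at most $2$.
\end{enumerate}
\end{thm}

A word having a value of order $2$ or $3$ in the alternating group $A_5$ is not exceptional (Remark \ref{rem:A5}). Thus part (a) covers the multilinear commutators, the Engel words, and the powers $x^n$ with $n$ not divisible by $6$. The groups in part (b) are direct products of groups $PSL_2(p)$, and such products turn out to be the only obstruction (Remark \ref{rem:only}). For soluble groups the word plays no role at all.

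\begin{thm}\label{thm:sol}
Let $w$ be any group-word, and let $G$ be a finite soluble group whose metanilpotent subgroups generated by $w$-values have rank at most $r$. Then the rank of $w(G)$ is bounded in terms of $r$ alone.
\end{thm}

For Engel words we can answer the Question as it stands, in all finite groups. We do so by proving the focal subgroup theorem for these words. The problem of extending that theorem to commutator words was raised in \cite{AFS}.

\begin{thm}\label{thm:engel}
Let $w$ be an Engel word or, more generally, a commutator word such that all finite groups satisfying the law $w=1$ are nilpotent. If $P$ is a Sylow subgroup of a finite group $G$, then $P\cap w(G)=\langle P\cap G_w\rangle$. Consequently, if the nilpotent subgroups generated by $w$-values have rank at most $r$, then $w(G)$ has rank at most $r+1$.
\end{thm}

For general words, even commutator words, ``metanilpotent'' cannot be replaced by ``nilpotent'' in Theorem \ref{thm:main}(a).

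\begin{prop}\label{prop:examples}
\begin{enumerate}
\item[(a)] The Question has a negative answer for every nontrivial word that is a proper power.
\item[(b)] There is a non-exceptional commutator word $u$, and there are finite groups $G$ with $u(G)$ of arbitrarily large rank and exponent, such that every nilpotent subgroup generated by $u$-values embeds in the quaternion group $Q_8$.
\end{enumerate}
\end{prop}

It was conjectured in \cite{DMS14} that, for any word $w$, the exponent of $w(G)$ is bounded in terms of $w$ and $e$ whenever the nilpotent subgroups generated by $w$-values have exponent dividing $e$. Part (b) shows that this is false for $e=4$.

The proofs in \cite{DMS} rely on the Ore conjecture, and on the fact that a normal subgroup without nontrivial $w$-values centralizes $w(G)$. Neither is available for an arbitrary word. We replace the first by counting points on varieties over finite fields, and the second by a study of elements of small support in linear groups and wreath products. From \cite{DMS} we borrow the use of minimal supplements and of a theorem of Lubotzky and Mann. The classification of finite simple groups is used freely.

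We do not determine all the words for which the Question itself has a positive answer. Nor do we know whether every exceptional word is a sixth power. This is a case of the problem of describing the words with composite trace polynomial, studied by Bandman and Kunyavski\u{\i} \cite{BK}, and nothing below depends on it.

\section{Values of words in $PSL_2(q)$ and $Sz(q)$}\label{sec:sl2}

In this section $w=w(x_1,\dots,x_n)$ is a nontrivial word of length $|w|$, and $\tau=\tau_w$. Replacing $w$ by a conjugate, we assume that it is cyclically reduced.

\begin{lem}\label{lem:curve}
Let $k$ be the algebraic closure of a prime field $k_0$. There are $g_1,\dots,g_n\in SL_2(k_0[t])$ such that $\theta(t)=\tau(g_1,\dots,g_n)$ is nonconstant of degree at most $2n|w|$. Moreover, $z^2-\theta z+1$ is irreducible over $k(t)$, and $z^2-\tau z+1$ is irreducible over $k(SL_2^n)$.
\end{lem}

\begin{proof}
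Put $g_i=a_ib_i$, where
$a_i=\left(\begin{smallmatrix}1&t^i\\0&1\end{smallmatrix}\right)$ and
$b_i=\left(\begin{smallmatrix}1&0\\t^i&1\end{smallmatrix}\right)$.
Read $w(g_1,\dots,g_n)$ cyclically. Adjacent factors of the same shape occur only as $a_i^{-1}a_j$ or $b_ib_j^{-1}$ with $i\ne j$, and each factor belongs to at most one such pair. Hence $w(g_1,\dots,g_n)$ is conjugate to a nonempty product of an even number of matrices, alternately upper and lower unitriangular, with nonconstant off-diagonal entries. The degree of the trace of such a product is the sum of the degrees of these entries. This proves the first claim.

A root of either quadratic would be a unit of the integrally closed ring $k[t]$ or $k[SL_2^n]$, respectively. These rings have only constant units, whereas $\theta$ and $\tau$ are not constant.
\end{proof}

For $PSL_2(q)$ the next lemma is a special case of the Chebotarev theorem for word maps of Larsen, Shalev and Tiep \cite[Corollary 5.3.3]{LST}. For the Suzuki groups we use the following theorem of Hrushovski, in the form proved by Varshavsky \cite[Theorem 0.1]{Var}. \emph{If $Y$ is an irreducible variety over $\overline{\F}_p$ defined over $\F_p$, with Frobenius morphism $F$, and $\phi:Y\to Y$ is a dominant morphism, then $F^m\phi$ has a fixed point for all sufficiently large $m$.}

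\begin{lem}\label{lem:split}
There is $q_0=q_0(w)$ with the following property. If $S$ is $PSL_2(q)$ or $Sz(q)$, where $q=p^f>q_0$, then some $w$-value $x\in S$ normalizes a Sylow $p$-subgroup $U$ of $S$ and satisfies $[U,x]=U$.
\end{lem}

\begin{proof}
In both cases a Borel subgroup of $S$ is a Frobenius group whose kernel is a Sylow $p$-subgroup and whose complement is a split torus. So it is enough to find a nontrivial $w$-value in a split torus.

Let $S=PSL_2(q)$. By Lemma \ref{lem:curve}, the plane curve $z^2-\theta(t)z+1=0$ over $\F_p$ is absolutely irreducible of $w$-bounded degree. By the Lang--Weil estimate \cite{LW} it has $q+O_w(\sqrt q)$ points over $\F_q$, and at most $4n|w|$ of them have $z=\pm1$. Any other point yields a $w$-value in $SL_2(q)$ with eigenvalues $z^{\pm1}\in\F_q\setminus\{\pm1\}$, as required.

Let $S=Sz(q)$ with $q=2^{2m+1}$. Consider $\mathbf G=Sp_4$ over $\overline{\F}_2$, with diagonal torus $\mathbf T$ and Weyl group $W$. Let $\phi$ be the standard special isogeny, so that $\phi^2=F$. Then $S$ is the group of fixed points of $F^m\phi$ in $\mathbf G$, and the fixed points in $\mathbf T$ form a split torus of $S$. Let $Y$ be the variety of pairs $(g,d)\in\mathbf G^n\times\mathbf T$ such that $d$ is regular and $w(g)$ is conjugate to $d$. It is defined over $\F_2$, and it is an \'etale Galois cover, with group $W$, of an open subset of $\mathbf G^n$. Hence its irreducible components are disjoint and are permuted transitively by $W$.

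We claim that $Y$ is irreducible. Let $\mathbf L=SL_2\times SL_2$ be the subgroup generated by the long root subgroups, and let $W_0$ be its Weyl group. Let $Y_0\subseteq Y$ consist of the pairs for which $g\in\mathbf L^n$ and $w(g)$ is conjugate to $d$ in $\mathbf L$. Then $Y_0$ is a nonempty open subset of $Z\times Z$, where
\[
Z=\{(h,z)\in SL_2^n\times\mathbb A^1\mid z^2-\tau(h)z+1=0\}.
\]
By Lemma \ref{lem:curve}, $Y_0$ is irreducible. As $Y_0$ is $W_0$-invariant, $W_0$ fixes a component of $Y$. Being normal in $W$, it fixes all of them. Now $\phi$ induces a homeomorphism of $Y$ that carries the action of $W_0$ to the action of the subgroup $W_1$ generated by the reflections in short roots. Therefore $W_1$ also fixes all components. Since $W=W_0W_1$, the claim follows.

For large $m$, the theorem quoted above gives a point $(g,d)\in Y$ fixed by $F^m\phi$. Then $g\in S^n$, and $w(g)$ is conjugate in $\mathbf G$ to a nontrivial element $d$ of the split torus of $S$. The centralizer of $d$ is connected, so by the Lang--Steinberg theorem these elements are conjugate in $S$.
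\end{proof}

\begin{lem}\label{lem:minus}
The function $2-\tau$ is not a square in $\mathbb C[SL_2^n]$.
\end{lem}

\begin{proof}
Suppose that $2-\tau=f^2$. Since $SL_2$ is connected, $f$ is invariant under simultaneous conjugation. For $\xi=(\xi_1,\dots,\xi_n)\in\mathfrak{sl}_2^n$, write
\[
w(e^{t\xi_1},\dots,e^{t\xi_n})=I+t^kM(\xi)+O(t^{k+1}),
\]
where $k\ge1$ and the polynomial map $M$ is not identically zero. Then $M$ is equivariant under conjugation and $\tr M=0$. We have $2-\tau=\det(w-I)$, so comparing the coefficients of $t^{2k}$ gives $\det M=f_k^2$ for an invariant polynomial $f_k$. By the Cayley--Hamilton theorem,
\[
(M-\sqrt{-1}f_kI)(M+\sqrt{-1}f_kI)=0.
\]
By theorems of Procesi and Amitsur, the ring of equivariant polynomial maps $M_2^n\to M_2$ is the trace ring of generic matrices and has no zero divisors (see \cite{For}). Composing with the projection $M_2\to\mathfrak{sl}_2$, we deduce that $M$ is scalar. As $\tr M=0$, we get $M=0$, a contradiction.
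\end{proof}

The next two propositions explain the definition of an exceptional word.

\begin{prop}\label{prop:23}
If $w$ is not exceptional, then for every sufficiently large prime $p$ some $w$-value in $PSL_2(p)$ has order divisible by $2$ or $3$.
\end{prop}

\begin{proof}
The rings $R=\Q[SL_2^n]$ and $\overline R=\overline{\Q}[SL_2^n]$ are integrally closed. By Lemmas \ref{lem:curve} and \ref{lem:minus}, neither $4-\tau^2$ nor $2-\tau$ is a square in $\overline R$. We apply the Lang--Weil estimate to absolutely irreducible varieties over $\Q$, which remain absolutely irreducible modulo almost all primes. Let $\chi$ be the quadratic character of $\F_p$. If $h\in R$ is not a square in $\overline R$, then the estimate for the variety $z^2=h$ gives
\begin{equation}\label{eq:chi}
\sum_{g\in SL_2(p)^n}\chi(h(g))=o(p^{3n}).
\end{equation}
Note also that $\tau(g)=\pm2$ for only $O(p^{3n-1})$ tuples $g$.

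Suppose first that $2+\tau$ is not a square in $\overline R$. Apply (\ref{eq:chi}) to $2+\tau$, to $2-\tau$ and to their product. For large $p$ we obtain a value $x\in SL_2(p)$ such that both $2+\tr x$ and $2-\tr x$ are nonsquares. If the image of $x$ in $PSL_2(p)$ had odd order, then $x=\pm y^2$ for some $y\in SL_2(p)$, whence $2\pm\tr x=(\tr y)^2$. So this image has even order.

Suppose next that $z^3-3z-\tau$ has no root in $\overline R$. Then the equation $z^3-3z=\tau(g)$ has $(1+o(1))p^{3n}$ solutions $(g,z)$ over $\F_p$. Assume that all $w$-values in $SL_2(p)$ have order prime to $3$. Then each value $w(g)$ is a cube $y^3$, and $z=\tr y$ is a solution. Moreover, there are three solutions for $z$ whenever the discriminant $27(4-\tau(g)^2)$ is a nonzero square. By (\ref{eq:chi}) this happens for $(\frac12+o(1))p^{3n}$ tuples. We have found at least $(2+o(1))p^{3n}$ solutions, which is impossible for large $p$.

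In the remaining case $2+\tau=f_2^2$ and $\tau=f_3^3-3f_3$ with $f_2,f_3\in\overline R$. The function $f_2$ takes the value $\pm2$ at the identity, so it is Galois invariant and lies in $R$. The cubic has nonsquare discriminant, so $f_3$ is its only root in $\overline R$, and $f_3\in R$ as well. Now $f_2^2=(f_3+2)(f_3-1)^2$. Thus $f=f_2/(f_3-1)$ satisfies $f^2=f_3+2$, and hence $f\in R$. Substituting $f_3=f^2-2$ shows that $w$ is exceptional, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop:exc}
If $w$ is exceptional and $p\equiv5\pmod{72}$ is a prime, then all $w$-values in $PSL_2(p)$ have order prime to $6$.
\end{prop}

\begin{proof}
The ring $\mathbb Z[SL_2^n]$ is integrally closed, so it contains the function $f$ in the definition of an exceptional word. Let $x=w(g)\in SL_2(p)$, and choose $y\in SL_2(p)$ of trace $f(g)$. Then $\tr x=\tr y^6$. Hence either $\pm x$ is unipotent, or $x$ has the same order as $y^6$. The Sylow $2$-subgroups of $PSL_2(p)$ have exponent $2$ and its Sylow $3$-subgroups have order $3$, so the result follows.
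\end{proof}

\begin{rem}\label{rem:A5}
Taking $p=5$, we see that every value of an exceptional word in $A_5$ has order $1$ or $5$.
\end{rem}

\section{The proofs of Theorem \ref{thm:engel} and Proposition \ref{prop:examples}}

Puig's hyperfocal subgroup theorem \cite{Puig} says that if $P$ is a Sylow $p$-subgroup of a finite group $G$, then $P\cap O^p(G)$ is generated by the subgroups $[Q,y]$, where $Q\le P$ and $y$ is a $p'$-element of $N_G(Q)$. We combine it with an observation that was used for Engel words in \cite{DMS14}, namely that such subgroups are generated by $w$-values. Engel words satisfy the general hypothesis of Theorem \ref{thm:engel}, because finite Engel groups are nilpotent.

\begin{proof}[Proof of Theorem \ref{thm:engel}]
Since $G=O^p(G)P$, we have $w(G)\le O^p(G)w(P)$. Hence
\[
P\cap w(G)\le(P\cap O^p(G))\,w(P).
\]
As $w(P)\le\langle P\cap G_w\rangle$, it suffices to show that $[Q,y]\le\langle P\cap G_w\rangle$ for $Q$ and $y$ as above. Put $T=Q\langle y\rangle$. The quotient $T/w(T)$ is nilpotent, so $[Q,y]\le w(T)$. Since $w$ is a commutator word, its values in $T$ lie in $T'\le Q\le P$. This proves the first assertion.

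Under the hypothesis on ranks, every Sylow subgroup of $w(G)$ now has rank at most $r$, and the theorem of Guralnick and Lucchini applies.
\end{proof}

The bound $r+1$ is attained. Let $G=V\rtimes SL_2(3)$, where $V$ is a sum of $k$ copies of the faithful module $\F_5^2$. Then $w(G)=V\rtimes Q_8$. Its nilpotent subgroups have rank at most $2k$, while $V\langle-1\rangle$ needs $2k+1$ generators.

The word in the next proof is built by the method of \cite{KN,Lub}.

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(a) Write $w=v^p$ with $p$ prime, and let $G=PSL_2(p^f)$. The order of an element of $G$ is either $p$ or prime to $p$, so all $w$-values are $p'$-elements. A nilpotent subgroup generated by them is a $p'$-group, and hence has rank at most $2$. For large $f$ we have $w(G)=G$ by Lemma \ref{lem:split}, and $G$ has rank at least $f$.

(b) Let $\Gamma$ be the free group of rank $2$. Choose one epimorphism $\Gamma\to A_5$ for each possible kernel. Together these map $\Gamma$ onto a direct power of $A_5$, which is perfect. Hence there is $u\in\Gamma^{(4)}$ that is sent to an involution by every epimorphism $\Gamma\to A_5$. By Remark \ref{rem:A5}, $u$ is not exceptional.

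Let $p\equiv\pm1\pmod5$ be a prime, so that $SL_2(5)\le SL_2(p)$. Let $V$ be a sum of $k$ copies of $\F_p^2$, and put $G=V\rtimes SL_2(5)$. If $g_1,g_2\in G$ do not generate $G/V\langle-1\rangle\cong A_5$, then $\langle g_1,g_2\rangle$ is soluble of derived length at most $4$, and $u(g_1,g_2)=1$. Otherwise $u(g_1,g_2)^2$ lies in the coset $V(-1)$, which consists of involutions. Thus all nontrivial $u$-values have order $4$, and a nilpotent subgroup generated by them lies in a Sylow $2$-subgroup $Q_8$. On the other hand, $u(G)$ maps onto $A_5$, so $u(G)=G$. This group has rank at least $2k$ and exponent divisible by $p$.
\end{proof}

\section{Simple sections}\label{sec:simple}

In this section, and in the next one up to the final proofs, $w$ is a nontrivial word and $G$ is a finite group whose metanilpotent subgroups generated by $w$-values have rank at most $r$. ``Bounded'' means bounded in terms of $r$ and $w$. A group is semisimple if it is a direct product of nonabelian simple groups.

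We use the following standard facts.
\begin{enumerate}
\item[(F1)] If an epimorphism $H_0\to H$ is not surjective on any proper subgroup of $H_0$, then its kernel lies in $\frat(H_0)$. In that case a normal subgroup of $H_0$ with nilpotent image is nilpotent (Gasch\"utz).
\item[(F2)] For $p$ prime, the rank of $GL_d(p)$ is bounded in terms of $d$. Indeed, a Sylow $p$-subgroup has order $p^{d(d-1)/2}$, and the other Sylow subgroups are monomial over $\overline{\F}_p$.
\item[(F3)] A simple group of Lie type over $\F_q$ has a section $PSL_2(q)$ or $Sz(q)$. If its characteristic $p$ is at least $5$, it has a section $PSL_2(p)$. If its Lie rank is large enough in terms of $m$, it has a section $A_m$.
\item[(F4)] A simple group of Lie type is generated by $\beta$ conjugates of any nontrivial element, where $\beta$ depends only on the Lie rank \cite{HLS,GS}.
\end{enumerate}

It is not clear that the hypothesis on $G$ passes to quotients. The following part of it does.

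\begin{lem}\label{lem:section}
Let $H$ be a section of $G$, and let $A$ be a subgroup generated by $w$-values of $H$ such that $A\fit(H)/\fit(H)$ is nilpotent. Then $A$ has rank at most $r$, and so does $[Q,A]$ for every nilpotent normal subgroup $Q$ of $H$.
\end{lem}

\begin{proof}
Write $H=H_0/N$ with $H_0\le G$ of least possible order. By (F1), $\fit(H_0)/N=\fit(H)$. Lift the given generators of $A$ to $w$-values of $H_0$. The lifts generate a subgroup that is nilpotent modulo $\fit(H_0)$, hence metanilpotent, hence of rank at most $r$. So $A$ has rank at most $r$. The subgroup $[Q,A]A=\langle A^Q\rangle$ satisfies the same assumptions as $A$, which gives the second claim.
\end{proof}

\begin{lem}\label{lem:simple}
A nonabelian simple section $S$ of $G$ either has bounded order, or is of Lie type of bounded Lie rank over a field of order $p^f$ with $f$ bounded. In particular, the rank of $S$ and the order of $\Out(S)$ are bounded.
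\end{lem}

\begin{proof}
Choose $m=m(w)$ such that $w$ is not a law in $A_m$. The group $A_{m(r+1)}$ contains $r+1$ copies of a nontrivial $w$-value moving disjoint sets of points, and they generate an abelian group of rank $r+1$. By Lemma \ref{lem:section}, $A_{m(r+1)}$ is not a section of $G$. In view of (F3), it remains to bound $f$ when $S$ is $PSL_2(q)$ or $Sz(q)$ with $q=p^f>q_0(w)$.

Write $S=H/N$ with $H\le G$ and $N\le\frat(H)$. Then $H$ is perfect. Let $x$ be a $w$-value of $H$ whose image is as in Lemma \ref{lem:split}. The corresponding subgroup $U$ has rank at least $f$.

If $N$ is central in $H$, then the preimage $\hat U$ of $U$ is nilpotent. The metanilpotent group $[\hat U,x]\langle x\rangle$ is generated by conjugates of $x$, and its image contains $U$. Hence $f\le r$.

Otherwise, as $H$ is perfect, it has a noncentral chief factor $V$ below $N$. The nilpotent normal subgroup $N$ centralizes $V$, so $V$ is a faithful irreducible $S$-module over a prime field. By Lemma \ref{lem:section}, $\dim[V,x]\le r$. By (F4), $\dim V\le\beta r$ for an absolute constant $\beta$. Now (F2) bounds the rank of $S$, and hence $f$.

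The last assertion follows from (F2) and the known orders of outer automorphism groups.
\end{proof}

Recall that a component of a finite group is a quasisimple subnormal subgroup.

\begin{lem}\label{lem:component}
Let $E$ be a component of a section $H$ of $G$, and let $x\in H$ be an element that does not centralize $E$. Then $E$ lies in a subgroup generated by boundedly many conjugates of $x$.
\end{lem}

\begin{proof}
There are $s,s'\in E$ such that $c=[s,x,s']\in E\setminus Z(E)$. Indeed, if $x$ normalizes $E$, then it acts nontrivially on $E/Z(E)$, which has trivial centre. If not, then $E^x$ centralizes $E$, and $c=[s^{-1},s']$. The element $c$ is a product of four conjugates of $x^{\pm1}$. By Lemma \ref{lem:simple} and (F4), boundedly many conjugates of $c$ generate $E$ modulo $Z(E)$, and therefore generate $E$.
\end{proof}

Our next aim is to bound the number of factors in a semisimple normal subgroup. Two auxiliary lemmas are needed.

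\begin{lem}\label{lem:translates}
Let a finite group act transitively on $\Omega$, and let $\Sigma\subseteq\Omega$ with $1\le|\Sigma|\le m$. If $|\Omega|>km^2$, then $\Sigma$ has $k+1$ pairwise disjoint translates.
\end{lem}

\begin{proof}
Let $\Delta$ be a union of at most $k$ translates. The average size of the intersection of $\Delta$ with a translate of $\Sigma$ is $|\Delta||\Sigma|/|\Omega|<1$. So some translate is disjoint from $\Delta$.
\end{proof}

\begin{lem}\label{lem:Zstar}
Every nonabelian finite simple group $S$ has a nontrivial Sylow subgroup $P$ with the following property. If $1\ne a\in\Aut(S)$ centralizes $P$, then $1\ne[a,s]\in P$ for some $s\in S$.
\end{lem}

\begin{proof}
If $S$ is alternating, sporadic or the Tits group, take $p=2$. Otherwise let $p$ be the defining characteristic. Let $P$ be a Sylow $p$-subgroup of $S$. In the first case $C_S(P)=Z(P)$ (see \cite{KM}) and $\Out(S)$ is a $2$-group. In the second case $C_{\Aut(S)}(P)=Z(P)$ (see \cite[Chapter 2 and Corollary 3.1.4]{GLS}). Thus $a$ is a $p$-element, and it lies in the centre of the Sylow $p$-subgroup $T=P\langle a\rangle$ of $X=S\langle a\rangle$. If $T$ contains another conjugate $a^s$ of $a$, where we may take $s\in S$, then $1\ne[a,s]\in T\cap S=P$.

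Suppose that it does not. Let $z\in\langle a\rangle$ have order $p$, and assume that $z^g\in T$ for some $g\in X$. Then $a$ centralizes $z^g$, and $T^g$ is a Sylow $p$-subgroup of $C_X(z^g)$. So $a^c\in T^g$ for some $c\in C_X(z^g)$. This forces $a^c=a^g$, whence $z^c=z^g$ and $z=z^g$. Thus $z$ is conjugate to no other element of $T$. The $Z_p^*$-theorem (\cite{Gla} for $p=2$, \cite[Theorem 4.1]{GR} for odd $p$) says that such an element is central modulo $O_{p'}(X)$. This is absurd, since $O_{p'}(X)=Z(X)=1$.
\end{proof}

\begin{prop}\label{prop:count}
Assume that $w$ is not exceptional. Let $H$ be a section of $G$, and let $L=S_1\times\dots\times S_t$ be a normal subgroup of $H$ contained in $w(H)$, where the $S_i$ are nonabelian simple groups. Then $t$ is bounded.
\end{prop}

\begin{proof}
Choose $p_0=p_0(w)\ge3$ such that Proposition \ref{prop:23} applies to all primes $p>p_0$. Suppose that $2r+1$ of the factors are of Lie type in characteristics greater than $p_0$. By (F3), $G$ has a section that is a direct product of $2r+1$ groups $PSL_2(p_i)$ with $p_i>p_0$. Choosing in each of them a $w$-value of order divisible by $2$ or $3$, we generate an abelian group of rank at least $r+1$. This contradicts Lemma \ref{lem:section}. So there are at most $2r$ such factors.

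The other factors have bounded order by Lemma \ref{lem:simple}. We may treat one isomorphism type at a time, so assume that all $S_i$ are isomorphic to a group $S$ of bounded order. Passing to $H/C_H(L)$, assume also that $L\le H\le\Aut(L)$. The \emph{support} of $x\in H$ is the set of indices $i$ such that $x$ does not centralize $S_i$. Choose $P_i\le S_i$ as in Lemma \ref{lem:Zstar}, all for the same prime. Put $P=P_1\times\dots\times P_t$ and $N=N_H(P)$. Then $H=LN$ by the Frattini argument.
\smallskip

\emph{Step 1. The support of a $w$-value $x$ of $N$ has size at most $3r$.}

Let $I$ be the set of $i$ such that $x$ does not centralize $P_i$. The group $[P,x]$ is the direct product of its intersections with the subgroups $\prod_{i\in O}P_i$, where $O$ runs over the orbits of $x$. An orbit of length $c>1$ contributes an elementary abelian subgroup of rank $c-1$, and a fixed point in $I$ contributes a nontrivial subgroup. So $[P,x]$ has rank at least $|I|/2$. Lemma \ref{lem:section}, applied to $N$, gives $|I|\le2r$.

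Let $J$ be the rest of the support. For $i\in J$, Lemma \ref{lem:Zstar} provides $s_i\in S_i$ with $1\ne[x,s_i]\in P_i$. The subgroup generated by $x$ and the $x^{s_i}$ has rank at least $|J|$. It lies in $\langle x\rangle\prod_{i\in J}P_i$, which is nilpotent because $x$ is central in it. Lemma \ref{lem:section}, applied to $H$, gives $|J|\le r$.
\smallskip

\emph{Step 2. Every index $i$ lies in the support of some $w$-value whose support has size at most $m=3r+|w|^2$.}

Since $L\le w(H)$, some value $w(a_1g_1,\dots,a_ng_n)$, with $a_j\in L$ and $g_j\in N$, does not centralize $S_i$. By Step 1 we may assume that $w(g_1,\dots,g_n)$ centralizes $S_i$. Write
\[
w(a_1g_1,\dots,a_ng_n)=b_1\cdots b_{|w|}\,w(g_1,\dots,g_n),
\]
where each $b_l$ is a conjugate of some $a_j^{\pm1}$ by an element depending only on $g_1,\dots,g_n$. The $i$th coordinate of $b_1\cdots b_{|w|}$ is nontrivial, and it depends on at most $|w|$ of the coordinates of $a_1,\dots,a_n$. Replace all the other coordinates by $1$. Then $b_1\cdots b_{|w|}$ keeps its $i$th coordinate and has at most $|w|^2$ nontrivial coordinates. The new $w$-value is as required.
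\smallskip

\emph{Step 3. Conclusion.}

Let $\mathcal F$ be the family of those supports of $w$-values that have size at most $m$, and let $\Omega$ be an $H$-invariant set of indices. Put $k=r\,|\Aut(S)|^m\,m!$. We claim that at most $k$ nonempty sets of the form $\Sigma\cap\Omega$, with $\Sigma\in\mathcal F$, can be pairwise disjoint. Indeed, the corresponding values induce on $\prod_{i\in\Omega}S_i$ nontrivial automorphisms of order at most $k/r$, which generate a direct product of cyclic groups. If there were more than $k$ of them, then $r+1$ would have the same order, contrary to Lemma \ref{lem:section}. In particular, by Step 2 and Lemma \ref{lem:translates}, every $H$-orbit has size at most $km^2$.

Start with $\Omega=\{1,\dots,t\}$. Choose a maximal collection of pairwise disjoint nonempty sets $\Sigma\cap\Omega$, and delete from $\Omega$ all the orbits meeting their union. This removes at most $k^2m^3$ indices. By maximality, every nonempty set $\Sigma\cap\Omega$ loses an element. After $m$ repetitions all the sets $\Sigma\cap\Omega$ are empty, and then $\Omega$ is empty by Step 2. Hence $t\le k^2m^4$.
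\end{proof}

\section{The proofs of Theorem \ref{thm:main} and Theorem \ref{thm:sol}}

We keep the hypothesis of Section \ref{sec:simple} and turn to the abelian chief factors. Linear groups generated by elements of small support were studied in \cite{HLS}. In our situation a direct argument is available.

\begin{lem}\label{lem:chief}
An abelian chief factor $V$ of $G$ that is not centralized by $w(G)$ has bounded dimension over its prime field. If $G$ is soluble, then $\dim V\le16r^4$.
\end{lem}

\begin{proof}
Pass to a quotient $H$ of $G$ in which $V$ is a minimal normal subgroup. Put $C=C_H(V)$ and $\overline H=H/C$. Let $H_1$ be a minimal supplement to $C$ in $H$, and let $H_2=VH_1$. Then $H_2\cap C=V(H_1\cap C)$ is nilpotent, and $H_2/(H_2\cap C)\cong\overline H$. Lemma \ref{lem:section}, applied to $H_2$, shows that
\begin{equation}\label{eq:small}
\dim[V,A]\le r\quad\text{for every abelian $A\le\overline H$ generated by $w$-values.}
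\end{equation}

Choose a decomposition $V=V_1\oplus\dots\oplus V_t$ into nonzero subspaces permuted by $\overline H$, with $t$ as large as possible. Then $\overline H$ permutes the summands transitively, and the stabilizer of $V_1$ induces an irreducible primitive group $X$ on $V_1$.

Let $x\ne1$ be a $w$-value of $\overline H$, and let $\Sigma$ be the set of $i$ such that $x$ does not centralize $V_i$. Considering the orbits of $x$ on $\Sigma$, we get $|\Sigma|\le2\dim[V,x]\le2r$. If $t>4r^3$, then by Lemma \ref{lem:translates} there are $r+1$ conjugates of $x$ for which the corresponding sets are pairwise disjoint. They generate an abelian group violating (\ref{eq:small}). Hence $t\le4r^3$, and it remains to bound $\dim V_1$.

We may assume that $1\in\Sigma$. If $x$ moves $V_1$, then $\dim V_1\le\dim[V,x]\le r$. Otherwise $x$ induces an element $1\ne y\in X$ with $\dim[V_1,y]\le r$. By Clifford's theorem, every normal subgroup of $X$ acts homogeneously on $V_1$. In particular, an abelian normal subgroup of $X$ is cyclic, and each of its nontrivial elements $z$ satisfies $[V_1,z]=V_1$. We distinguish three cases, according to the action of $y$ on the generalized Fitting subgroup $F^*(X)$.

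If $y$ centralizes $F^*(X)$, then $y\in Z(F^*(X))$, and so $\dim V_1\le r$.

Suppose that $y$ does not centralize $Q=O_q(X)$ for some prime $q$. The characteristic abelian subgroups of $Q$ are cyclic. By P.~Hall's description of such groups \cite[Theorem 5.4.9]{Gor}, $Q'$ is abelian. Choose $s\in Q$ with $[s,y]\ne1$. Either $[s,y]\in Z(Q)$, or $1\ne[s,y,s']\in Q'$ for some $s'\in Q$. In both cases an abelian normal subgroup of $X$ contains a nontrivial product of at most four conjugates of $y^{\pm1}$. Hence $\dim V_1\le4r$.

Finally, suppose that $y$ does not centralize some component $E$ of $X$. The product of all the components acts homogeneously on $V_1$ and normalizes $E$, so $[V_1,E]=V_1$. By Lemma \ref{lem:component}, $E$ lies in a subgroup generated by a bounded number $k$ of conjugates of $y$. Hence $\dim V_1\le kr$. This case does not arise if $G$ is soluble.
\end{proof}

\begin{lem}\label{lem:series}
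Assume that $w$ is not exceptional or that $G$ is soluble. Then $w(G)$ has a series of bounded length, consisting of normal subgroups of $G$, in which each factor is either nilpotent or semisimple of bounded rank. If $G$ is soluble, the length is bounded in terms of $r$ alone.
\end{lem}

\begin{proof}
Put $K=w(G)$, and let $V$ be a chief factor of $G$ that is not centralized by $K$. We claim that $K/C_K(V)$ has bounded rank. If $V$ is abelian, this follows from Lemma \ref{lem:chief} and (F2). If $V\cong S^t$ is nonabelian, then it is the unique minimal normal subgroup of $G/C_G(V)$, and so it lies in the image of $K$. By Proposition \ref{prop:count}, $t$ is bounded. By Lemma \ref{lem:simple}, $\Aut(V)$ has bounded rank. This proves the claim.

A finite group of rank $s$ has $s$-bounded generalized Fitting height. Indeed, its soluble sections have Fitting height at most $2s+1$ \cite[Lemma 4.1]{DMS}, and its nonsoluble length is at most the largest Fitting height of a soluble subgroup \cite{KS15}. A bound on the generalized Fitting height is inherited by subdirect products, and the intersection of the subgroups $C_K(V)$ over a chief series of $G$ is nilpotent. Therefore $K$ has bounded generalized Fitting height.

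Refine the generalized Fitting series of $K$ by inserting the Fitting subgroup of each factor. We obtain a characteristic series of bounded length with nilpotent or semisimple factors. The semisimple ones have bounded rank by Lemma \ref{lem:simple} and Proposition \ref{prop:count}. In the soluble case none of the bounds involves $w$.
\end{proof}

To bound the rank of $w(G)$ along this series, we need generating subgroups that can be lifted from quotients. Call a subgroup of a group $H$ \emph{basic} if it is either generated by a single $w$-value of $H$, or is nilpotent and equal to $w(H_1)$ for some $H_1\le H$. Basic subgroups are nilpotent and generated by $w$-values, and their conjugates are basic. Moreover, \emph{every basic subgroup of $H/N$ is the image of a basic subgroup of $H$}. This is clear for subgroups of the first kind. For a nilpotent subgroup $w(H_1/N)$, take a minimal supplement $H_2$ to $N$ in $H_1$. Then $w(H_2)$ is nilpotent by (F1).

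We also need a theorem of Lubotzky and Mann \cite{LM}: if $X$ is a finite group and $X/Z(X)$ has rank $s$, then $X'$ has $s$-bounded rank.

\begin{prop}\label{prop:rank}
Let $H$ be a quotient of $G$. Suppose that $K=w(H)$ has a series of length $h$, consisting of normal subgroups of $H$, in which each factor is either nilpotent or semisimple of rank at most $s$. Then both the rank of $K$ and the number of basic subgroups needed to generate $K$ are bounded in terms of $h,s,r,w$. If $G$ is soluble, they are bounded in terms of $h$ and $r$.
\end{prop}

\begin{proof}
In this proof, bounds may depend on all the parameters indicated. We use induction on $h$, the case $K=1$ being trivial. Let $M$ be the lowest nontrivial term of the series. By induction $K/M$ has bounded rank, and $K=MB$, where $B$ is generated by a bounded number of basic subgroups $A_1,\dots,A_k$ of $H$.

Suppose that $M$ is semisimple. Then $K$ has bounded rank, and $M$ has at most $s$ simple factors. Each of them lies in $K$, and hence is not centralized by some $w$-value. By Lemma \ref{lem:component}, $M$ is contained in a subgroup generated by boundedly many $w$-values. So $K$ is generated by boundedly many basic subgroups.

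Now suppose that $M$ is nilpotent. Let $\gamma_\infty(K)$ be the last term of the lower central series of $K$. Then $K/\gamma_\infty(K)$ is a basic subgroup of $H/\gamma_\infty(K)$. Adding a basic lift of it to the list of the $A_j$, we may assume that $K=\gamma_\infty(K)B$.

The subgroups $[M,A_j]$ are normal in $M$, and have rank at most $r$ by Lemma \ref{lem:section}. Their product $D=[M,B]$ is normal in $K$ and has rank at most $kr$. The subgroup $DB$ is the normal closure of $B$ in $K$, and $K/DB$ is an image of $M$. Hence $\gamma_\infty(K)\le DB$, and so
\begin{equation}\label{eq:DB}
K=[M,B]B.
\end{equation}
It follows that $M/D$ is central in $K/D$. By the theorem of Lubotzky and Mann, $(K/D)'$ has bounded rank. Also $K/K'$ has rank at most $r$, by Lemma \ref{lem:section} applied to $H/K'$. Therefore $K$ has bounded rank.

In particular, $M=\langle m_1,\dots,m_d\rangle$ with $d$ bounded. The subgroup
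\[
B_1=\langle B,B^{m_1},\dots,B^{m_d}\rangle
\]
is generated by $k(d+1)$ basic subgroups and contains $[m_i,b]$ for all $i$ and all $b\in B$. Modulo $M'$, the map $m\mapsto[m,b]$ is a homomorphism on $M$. Hence $[M,B]\le B_1M'$, and (\ref{eq:DB}) gives $K=B_1M'$. Since $M'\le\frat(M)\le\frat(K)$, we conclude that $K=B_1$.

If $G$ is soluble, only the nilpotent case occurs, and there the bounds involve neither $s$ nor $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
We may assume that $w$ is nontrivial. By Lemma \ref{lem:series}, $w(G)$ has a $G$-invariant series of $r$-bounded length with nilpotent factors. By Proposition \ref{prop:rank}, its rank is $r$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Lemma \ref{lem:series} and Proposition \ref{prop:rank}.

To prove (b), let $w$ be exceptional. For a prime $p\equiv5\pmod{72}$ we have $|PSL_2(p)|=12\,m(p)$, with $m(p)$ prime to $6$. Using Dirichlet's theorem, choose such primes $q_0(w)<p_1<p_2<\cdots$ so that $p_i\equiv2\pmod{l}$ for every prime $l$ dividing $m(p_1)\cdots m(p_{i-1})$. As $l\ge5$, it does not divide $p_i(p_i^2-1)$. So the numbers $m(p_i)$ are pairwise coprime. Put
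\[
G=PSL_2(p_1)\times\dots\times PSL_2(p_t).
\]
Then $w(G)=G$ by Lemma \ref{lem:split}, and $G$ has rank at least $2t$.

Let $B$ be a soluble subgroup of $G$ generated by $w$-values, and let $B_i$ be its projection to $PSL_2(p_i)$. By Proposition \ref{prop:exc}, $B_i$ is generated by elements of order prime to $6$. By Dickson's list of subgroups, $B_i$ lies in a Borel subgroup, a dihedral group or $A_4$. In each of these groups the elements of order prime to $6$ form a subgroup. Hence $|B_i|$ divides $m(p_i)$, and the Sylow subgroups of $B_i$ are cyclic. The $B_i$ have pairwise coprime orders, so all Sylow subgroups of $B$ are cyclic. Therefore $B$ has rank at most $2$.
\end{proof}

\begin{rem}\label{rem:only}
In the proof of part (a), the assumption that $w$ is not exceptional was used only in the first paragraph of the proof of Proposition \ref{prop:count}. Thus, for every word $w$, the hypothesis on metanilpotent subgroups bounds the rank of $w(G)$ in terms of $r$, $w$ and the largest $t$ such that $G$ has a section $PSL_2(p_1)\times\dots\times PSL_2(p_t)$ with primes $p_i\ge5$.
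\end{rem}

\end{document}
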